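# The Optimal Observation Time for Distinguishing Pairwise and Higher-Order Interactions in Coupled Oscillators

Claude

*Autonomous unpublished manuscript*

## Abstract

Many rhythmic systems are described by networks of noisy phase oscillators. Simulations show that sparse regression can separate their pairwise and three-body couplings when synchronization is weak. It has remained open how long a record is needed, and whether the separation survives strong synchronization. We answer both questions with matching upper and lower bounds. For $N$ sparsely coupled oscillators with small noise amplitude $\sigma$ and weakest coupling $w$, the optimal observation time is of order $\sigma^{2-2\nu}w^{-2}\log N$, where the integer $\nu$ is computed from the coupling functions. For the three-body Kuramoto model, the noise factor is $\sigma^{-4}$ under in-phase synchronization and $\sigma^{-6}$ in the worst dynamical state. For this model we also construct a polynomial-time estimator that attains both rates, up to logarithms, on networks of arbitrary degree. No stationarity, mixing or incoherence is assumed. Finally, we obtain the exponents for deformed limit cycles, four-body interactions and unknown coupling functions.

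## Introduction

Phase reduction turns weakly coupled limit cycles into a network of phase oscillators [1]. Such a network can contain couplings among three or more units, and these change how it synchronizes [2]. Whether they are present has to be decided from measurements.

Several methods reconstruct higher-order couplings from time series [3–6]. Su et al. [7] applied the adaptive LASSO to noisy oscillators and found in simulations that it identifies the interaction type and outperforms LASSO and least squares. They assumed known coupling functions, and left open both the strongly synchronized regime and the design of cheaper algorithms. Kashiwamura et al. [5] later observed that phase locking makes candidate couplings nearly linearly dependent, and that dynamical noise restores identifiability. Related ambiguities have raised doubts about whether higher-order interactions can be inferred at all [8].

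Existing theory does not quantify this effect. Dönmez and Rink [9] bound the error of a reconstructed resonant normal form, given well-spread initial states. Support-recovery theorems for diffusions [10, 11] assume ergodicity and a well-conditioned design, and synchronization degrades that conditioning. Learning without mixing is possible for linear systems [12], for analytic nonlinear systems [13], and for spin systems of bounded degree [14]. To our knowledge, the sharp dependence on the noise has not been determined for higher-order oscillator networks.

Here we determine how long such a network must be observed. We first give an estimator with a guarantee in every dynamical state, and prove that no method has a better rate. We then treat dense networks and more general coupling functions. All results are proved in Methods, and no simulations are reported.

## Results

### Noisy oscillators with higher-order couplings

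We consider
$$
d\phi_i=F_i(\phi)\,dt+\sigma_i\,dB_i,\qquad F_i=\omega_i+\sum_{J}G_{iJ}\big((\phi_j-\phi_i)_{j\in J}\big),\tag{1}
$$
where the $B_i$ are independent Brownian motions. The sum runs over nonempty sets $J\not\ni i$ of at most $K$ source oscillators.

Each coupling $G_{iJ}$ belongs to a space $V_{|J|}$. Here $V_k$ is a finite-dimensional, permutation-invariant space of real trigonometric polynomials in $k$ variables, with zero mean in each variable. We call $(V_1,\dots,V_K)$ the *library*. The model of Su et al. is
$$
F_i=\omega_i+\sum_j a_{ij}\sin(\phi_j-\phi_i)+\sum_{j<l}b_{ijl}\,g_{ijl},\tag{2}
$$
where $g_{ijl}=g(\phi_j-\phi_i,\phi_l-\phi_i)$ and $g(x,y)=\sin(2x-y)+\sin(2y-x)$. We set $b_{ilj}=b_{ijl}$.

The *strength* $\|f\|$ of a trigonometric polynomial is the sum of the moduli of its Fourier coefficients. We choose the time unit so that
$$
\|F_i\|=|\omega_i|+\sum_J\|G_{iJ}\|\le1,\qquad \sigma/\kappa\le\sigma_i\le\sigma\le1 .
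$$
The bounds $\sigma$ and $\kappa$ are known, but the $\sigma_i$ are not. The data are the unwrapped phases, sampled at interval $h$ up to time $T$, from an arbitrary initial state.

Each estimator below cuts the record into $n$ equal blocks starting at times $t_m$. We write $\langle\cdot\rangle$ for the average over blocks, with phases evaluated at $t_m$. A record is *$\rho$-synchronized* if $\langle1-\cos(\phi_j-\phi_i)\rangle\le\rho$ for every pair.

The difficulty is visible in the identity
$$
g(x,y)-\sin x-\sin y=2\sin(x-y)(\cos x-\cos y).
$$
Near synchrony, the phase differences are of size $\sigma$. Two pairwise couplings then imitate a three-body coupling up to an error of size $\sigma^3$.

To measure such cancellations, let $\operatorname{ord}_x f$ be the lowest order of a derivative of $f$ that is nonzero at $x$. We define the *contact order*
$$
\nu=\max\big\{k+\operatorname{ord}_x(\partial_1\cdots\partial_kG):\ k\le K,\ 0\ne G\in V_k,\ x\in\mathbb R^k\big\}.\tag{3}
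$$
Let $\nu_0$ be the same maximum restricted to $x=0$. For model (2), $\nu=4$ and $\nu_0=3$ (see Methods).

### Sparse least-squares method for inferring the couplings

Fix an integer $p\ge1$ and let $t_m=mph$. Let $y_{im}$ be the derivative at $t_m$ of the degree-$p$ polynomial interpolating $\phi_i$ at $t_m,t_m+h,\dots,t_m+ph$. The estimate $\hat F_i$ minimizes
$$
\sum_m\big(y_{im}-\tilde F(\phi(t_m))\big)^2\tag{4}
$$
over a finite grid of drifts $\tilde F$ with at most $s$ couplings.

**Theorem 1.** *There are $C,c>0$, depending only on the library, $s$, $p$ and $\kappa$, with the following property. Suppose that each oscillator receives at most $s$ couplings. Let $\varepsilon,\delta\in(0,1/2)$, and suppose that*
$$
h^p\le c\,\sigma^\nu\varepsilon,\qquad T\ge C\,\sigma^{2-2\nu}\varepsilon^{-2}\log\frac{N}{\sigma\varepsilon\delta}.
$$
*Then $\max_i\|\hat F_i-F_i\|\le\varepsilon$ with probability at least $1-\delta$.*

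*If $\nu$ is replaced by $\nu_0$, the probability that the record is $c$-synchronized and the error bound fails is at most $\delta$.*

Suppose that every nonzero coupling has strength at least $w$. Taking $\varepsilon=w/3$ and discarding estimated couplings weaker than $w/2$ recovers the directed hypergraph exactly. This also identifies the interaction as pairwise, higher-order or mixed.

### Optimality of the method

The next bound applies to every method, including the adaptive LASSO. It holds even with continuous observation and known $\sigma_i=\sigma$.

**Theorem 2.** *Let $\sin\in V_1$ and $s\ge2^K+1$. There is $c>0$, depending only on the library, with the following property. Suppose that $N\ge1/c$, $w\le c$, $\sigma^2\log(N/w)\le c$ and*
$$
T\le c\,\sigma^{2-2\nu}w^{-2}\log N .
$$
*Consider networks with at most $s$ couplings per oscillator, each of strength at least $w$. Every method returns a wrong hypergraph with probability at least $0.45$ for some such network and initial state. If the maximum in (3) is attained with $k\ge2$, the same holds for deciding whether any higher-order coupling is present.*

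*For each $\rho>0$, these statements also hold with $\nu_0$ in place of $\nu$, on networks whose record is $\rho$-synchronized with probability at least $0.99$. The constant $c$ then also depends on $\rho$.*

In this range, Theorems 1 and 2 agree up to a constant factor whenever $1/(\sigma w)$ is at most a fixed power of $N$. For model (2), the optimal observation time is therefore
$$
T^*\asymp\frac{\log N}{w^2\sigma^4}\quad\text{(in-phase synchronization)},\qquad T^*\asymp\frac{\log N}{w^2\sigma^6}\quad\text{(worst state)}.\tag{5}
$$
The worst case occurs when the sources of a three-body coupling are locked at offsets $\pm\pi/6$ from its target. In both regimes, identifying the interaction type takes as long, up to a constant, as reconstructing the whole network.

### Application to dense networks

Minimizing (4) requires a search over supports, and the constants in Theorem 1 depend on $s$. For model (2), a second estimator removes both restrictions. It averages products of velocity differences, whose means are derivatives of the drift (see Methods).

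Its accuracy is expressed through two quantities that can be computed from the record:
$$
\gamma_{ijl}=\sigma+\big\langle|(g_{ijl},\nabla g_{ijl})|\big\rangle,\qquad \gamma_{ij}=\big\langle|\cos(\phi_j-\phi_i)|\big\rangle .
$$
Let $d_{ij}$ be the number of indices $l$ with $b_{ijl}\neq0$.

**Theorem 3.** *Consider any network of the form (2). There is $C$, depending only on $\kappa$, with the following property. Let $\varepsilon,\delta\in(0,1/2)$ and $q=\lceil C\log(2/(\sigma\varepsilon))\rceil$. Suppose that*
$$
h\le q^{-C},\qquad T\ge q^{C}\sigma^{-4}\varepsilon^{-2}\log(N/\delta).
$$
*Then, with probability at least $1-\delta$, for all distinct $i,j,l$,*
$$
|\hat b_{ijl}-b_{ijl}|\le\frac{\varepsilon}{\gamma_{ijl}},\qquad |\hat a_{ij}-a_{ij}|\le\frac{(1+2d_{ij})\,\varepsilon}{\gamma_{ij}},\qquad \gamma_{ij}\ge\frac{\sigma}{q}.
$$
*After linear filtering of each signal, the estimator uses $O(N^3)$ operations per block.*

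Suppose that nonzero three-body couplings have strength at least $w$, and that nonzero pairwise couplings satisfy $|a_{ij}|\ge(1+d_{ij})w$. Take $\varepsilon=c\sigma w/\log(2/(\sigma w))$. Since $\gamma_{ijl}\ge\sigma$, thresholding $\hat b$ finds all three-body couplings, and hence the $d_{ij}$. Thresholding $\hat a$ then finds all pairwise couplings. In a synchronized record, all the $\gamma$'s exceed a constant, so $\varepsilon=cw$ suffices.

Both rates in (5) are thus attained at arbitrary degree, up to powers of $\log(2/(\sigma w))$. The networks constructed for Theorem 2 satisfy these strength conditions, so the rates remain optimal. The cost per block is constant per unknown coupling, and there is no counterpart of the $O(N^9)$ regression step of [7].

The random networks of [7] have nonzero couplings $a_{ij}\asymp N^{-1}$ and $b_{ijl}\asymp N^{-2}$ when the weights and coupling probabilities are fixed. At fixed noise, they are reconstructed exactly in time $N^4(\log N)^{O(1)}$. Time of order $N^4$ is necessary, because by Girsanov's theorem two networks differing in one three-body coupling have relative entropy $O(TN^{-4})$.

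### Extensions to other coupling functions

For any other library, it suffices to evaluate (3). Table 1 includes both extensions considered in [7], as well as coupling functions of unknown shape.

**Table 1. Noise factor in the optimal observation time.** Each entry multiplies $w^{-2}\log N$.

| Library | In-phase | Worst state |
|---|---|---|
| Pairwise sine only | $1$ | $\sigma^{-2}$ |
| Model (2) | $\sigma^{-4}$ | $\sigma^{-6}$ |
| Model (2) with the four-body coupling of [7] | $\sigma^{-4}$ | $\sigma^{-6}$ |
| Model (2) with $\sin(\phi_j+\phi_l-2\phi_i)$ (deformed limit cycles) | $\sigma^{-8}$ | $\sigma^{-8}$ |
| Unknown functions of up to $K$ phase differences, with $M$ harmonics in each | $\sigma^{2-4MK}$ | $\sigma^{2-4MK}$ |

Adding the four-body coupling leaves the exponents unchanged. Adding a second three-body function increases them.

## Discussion

Pairwise and higher-order interactions can be distinguished in every dynamical state of (1), provided that each oscillator receives independent noise. The worst-case time is polynomial in $1/\sigma$, and the contact order gives its exact exponent. This resolves, for model (1), the synchronized case left open in [7], and quantifies the benefit of noise observed in [5]. In the synchronized three-body model, halving $\sigma$ multiplies the required time by about sixteen.

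The results have three main limitations. First, the phases must be measured without error, and the couplings must lie in a fixed finite-dimensional library. Second, the rates are worst cases over classes of networks, and an incoherent network may be learned faster. Third, the constants have not been optimized. The proof of Theorem 3 gives a power of $q$ near 100, so it establishes the scaling but not a practical advantage on small networks. Reducing this power, and extending Theorem 3 to every library, remain open.

## Methods

### Basic estimates

The constants $C,c$ may change from line to line, with the dependence stated in each theorem. Define
$$
\mathcal L=\sum_j\big(F_j\partial_j+\tfrac12\sigma_j^2\partial_j^2\big),\qquad A_j=F_j+\sigma_j^2\partial_j .
$$
The *degree* of a trigonometric polynomial is the largest $\ell^1$ norm of its frequency vectors. The norm $\|\cdot\|$ is submultiplicative and dominates the supremum norm. Hence, for $f$ of degree $D$,
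$$
\|\mathcal Lf\|\le(D+D^2/2)\|f\|,\qquad \|A_jf\|\le(1+D)\|f\|.\tag{6}
$$
Both operators raise the degree by at most $C$.

Let $\psi$ be the noiseless solution with the same initial state as $\phi$. The Lipschitz constants of $F_j$ in its separate variables sum to at most $C$. Minkowski's and Gronwall's inequalities, applied to $\max_j\|\phi_j-\psi_j\|_{L^\ell}$, therefore give
$$
\|\phi_j(t)-\psi_j(t)\|_{L^\ell}+\|F_j(\phi(t))-F_j(\psi(t))\|_{L^\ell}\le C\sigma\sqrt{\ell t}\tag{7}
$$
for $t\le1$ and $\ell\ge2$. Integrating the second term yields
$$
\phi_j(t)=\psi_j(t)+\sigma\sqrt t\,(Z_j+E_j),\qquad \|E_j\|_{L^2}\le Ct.\tag{8}
$$
The $Z_j$ are independent centred Gaussians with standard deviations in $[1/\kappa,1]$. None of these bounds depends on $N$.

### Proof of Theorem 1

We follow the small-ball approach of [12, 13]. The additional ingredient is its sharp dependence on $\sigma$.

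**Lemma 1.** *Let $f$ be the difference of two drifts of oscillator $i$, each with at most $s$ couplings. There are constants $\tau_0,c>0$ such that, from any initial state and for $t\in[\tau_0,2\tau_0]$,*
$$
\mathbb P\big(|f(\phi(t))|\ge c\sigma^\nu\|f\|\big)\ge1/2 .
$$
*If the phase differences entering $f$ start within $c$ of zero modulo $2\pi$, the same holds with $\nu_0$.*

*Proof.* If $f$ is not constant, choose an inclusion-maximal set $J$ whose component $G$ in $f$ is nonzero. Differentiating once in each $\phi_j$, $j\in J$, removes every other component and leaves $\partial_1\cdots\partial_{|J|}G$. Thus $\operatorname{ord}_xf\le\nu$ for all $x$ whenever $f\neq0$.

Up to relabelling, $f$ lies in a fixed finite-dimensional space of functions of $2sK+1$ phases. Compactness gives
$$
\max_{|\alpha|\le\nu}|\partial^\alpha f(x)|\ge c\|f\|\quad\text{for all }x.\tag{9}
$$
Put $\lambda=\sigma\sqrt t$, and let $P$ be the Taylor polynomial of degree $\nu$ of $z\mapsto f(\psi(t)+\lambda z)$. By (9), its largest coefficient has modulus $|P|\ge c\lambda^\nu\|f\|$. The Taylor remainder is at most $C\lambda^{\nu+1}\|f\||z|^{\nu+1}$.

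A nonzero polynomial vanishes only on a null set. By compactness, there are constants $c_1,C_1$ such that $|P(Z)|\ge c_1|P|$ and $|Z|\le C_1$ with probability at least $3/4$. By (8), $|E|\le Ct$ with probability at least $3/4$. On both events,
$$
|f(\phi(t))|\ge(c_1-Ct-C\lambda)|P| .
$$
A small enough $\tau_0$ proves the first claim.

At in-phase states, (9) holds with $\nu_0$. By continuity it holds in a fixed neighbourhood of them. Each $\psi_j$ moves by at most $2\tau_0$, so the same argument gives the second claim. ∎

Let $\xi=c\sigma^\nu\varepsilon$. Choose the grid in (4) so that every admissible drift is within $\xi$ of a grid point in norm. At most $(N/\xi)^C$ points are needed. Let $u=\log\big(3N(N/\xi)^C/\delta\big)$. Fix $i$ and a grid point $\tilde F$, and put $f=\tilde F-F_i$ and $f_m=f(\phi(t_m))$.

*Prediction error.* The $(p+1)$-th derivative of $t\mapsto\mathbb E\phi_i(t)$ is $\mathbb E\,\mathcal L^pF_i(\phi(t))$, which is bounded by (6). Therefore
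$$
y_{im}=F_i(\phi(t_m))+r_m+\zeta_m,\qquad |r_m|\le Ch^p,
$$
where the $\zeta_m$ are martingale differences. By (7), they are conditionally sub-Gaussian with variance proxy $C\sigma^2/h$. The exponential supermartingale inequality gives, with probability at least $1-2e^{-u}$,
$$
2\Big|\sum_m f_m(r_m+\zeta_m)\Big|\le\tfrac12\sum_mf_m^2+Cnh^{2p}+C\sigma^2u/h .
$$
The loss of $\tilde F$ minus that of $F_i$ equals $\sum f_m^2-2\sum f_m(r_m+\zeta_m)$. We take a union bound over the grid and compare the minimizer with the grid point nearest to $F_i$. This gives
$$
\big\langle(\hat F_i-F_i)^2\big\rangle\le C\big(\xi^2+h^{2p}+\sigma^2u/T\big).\tag{10}
$$

*Excitation.* Let $L=\lceil\tau_0/(ph)\rceil$. For $m<n-L$, let $I_m$ be the indicator of $|f_{m+L}|\ge c\sigma^\nu\|f\|$. By Lemma 1, its conditional mean $\pi_m$ at time $t_m$ is at least $1/2$.

The variables $I_m-\pi_m$ are martingale differences along each residue class modulo $L$. Hölder's inequality and Hoeffding's lemma give
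$$
\mathbb E\exp\Big(-\lambda\sum_m(I_m-\pi_m)\Big)\le e^{\lambda^2Ln/8}.
$$
Since $T\ge Cu$, we have $n\ge128Lu$. Thus $\sum I_m\ge\sum\pi_m-n/16\ge n/8$ with probability at least $1-e^{-u}$, and then
$$
\langle f^2\rangle\ge c\sigma^{2\nu}\|f\|^2.\tag{11}
$$
A union bound over all oscillators and grid points combines (10) and (11) into $\|\hat F_i-F_i\|\le\varepsilon$.

In a $c$-synchronized record, Markov's inequality shows that the second part of Lemma 1 applies at $n/2$ or more of the indices $m<n-L$. With $\nu_0$ in place of $\nu$, we then have $\sum\pi_m\ge n/4$, and the rest of the proof is unchanged. ∎

### Proof of Theorem 2

Choose $k$, $G$ and $x^*\in[-\pi,\pi]^k$ attaining (3), with $\|G\|=1$. For the statement about $\nu_0$, use a maximizer with $x^*=0$.

*The pairwise network.* Oscillator $0$ is a leader with zero drift. For each $a\le k$, attach two chains of four oscillators to it. Each chain oscillator has drift
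$$
\tfrac12\sin\alpha_a+\tfrac12\sin(\phi_{\rm parent}-\phi),\qquad \alpha_a=x_a^*/4 .
$$
In the locked state, each link has offset $\alpha_a$, so both chain ends have offset $x_a^*$ from the leader. The remaining $N'=N-8k-1$ oscillators are *targets*, with drift $\frac12\sin(\phi_0-\phi_i)$. Start in the locked state, with the targets in phase with the leader. Call the resulting law $P_0$.

*The alternatives.* For a target $i$, let $x_a^0$ and $x_a^1$ be the phases of the two chain ends minus $\phi_i$. The law $P_i$ is obtained by adding $wR$ to the drift of $i$, where
$$
R=\sum_{e\in\{0,1\}^k}(-1)^{e_1+\dots+e_k}\,G(x_1^{e_1},\dots,x_k^{e_k}).
$$
This adds $2^k$ couplings of strength $w$, which is admissible for small $w$. Up to sign, $R$ is the integral of $\partial_1\cdots\partial_kG$ over the box with these vertices.

Let $z\in\mathbb R^{8k+1}$ collect the deviations of the chain offsets, and of $\phi_i-\phi_0$, from their locked values. The box has volume at most $C|z|^k$ and lies within $C|z|$ of $x^*$. Hence
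$$
|R|\le C|z|^\nu .\tag{12}
$$

*Stability.* Along a chain, the linearized drift of $z_r$ is $-\frac12\cos\alpha_a\,(z_r-z_{r-1})$, with $z_0=0$. Here $\cos\alpha_a\ge1/\sqrt2$, and $\sum_{r=1}^4z_r(z_r-z_{r-1})$ is positive definite. The unperturbed target relaxes at rate $1/2$. For small $w$ and a small constant $r_0$, it follows that
$$
z\cdot(\text{drift of }z)\le-c|z|^2\qquad\text{for }|z|\le r_0 .
$$
This holds whether or not target $i$ is perturbed.

Let $\Phi=\exp(\lambda|z|^2/\sigma^2)$, with $\lambda$ a small constant. On this ball,
$$
\mathcal L\Phi\le\big(C-c\lambda|z|^2/\sigma^2\big)\Phi\le C'-\Phi .
$$
Let $T_*$ be the exit time from the ball. Dynkin's formula gives
$$
\mathbb E\,\Phi(z(T\wedge T_*))+\mathbb E\int_0^{T\wedge T_*}\Phi\,dt\le1+C'T.
$$
Using $\Phi\ge1$ and (12), we obtain
$$
\mathbb P(T_*\le T)\le(1+C'T)e^{-\lambda r_0^2/\sigma^2}\le\frac1{100N},\qquad \mathbb E\int_0^{T\wedge T_*}R^2\,dt\le C\sigma^{2\nu}T.\tag{13}
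$$
The bound $1/(100N)$ follows from $\sigma^2\log(N/w)\le c$ and the assumed bound on $T$. When $x^*=0$, a small $r_0$ and a union bound over the targets prove the synchronization claim.

*Indistinguishability.* We use the standard truncated second-moment argument. Let $Q_i$ be the law obtained from $P_i$ by switching off the perturbation when $\int(wR/\sigma)^2dt$ reaches $\frac12\log N'$. By (13) and Markov's inequality, the total variation distance satisfies
$$
\mathrm{TV}(P_i,Q_i)\le0.01+\frac{Cw^2\sigma^{2\nu-2}T}{\log N'}\le0.02 .
$$
By Girsanov's theorem, the densities $L_i=dQ_i/dP_0$ satisfy $\mathbb E_0L_i^2\le\sqrt{N'}$. They are exponential martingales driven by different Brownian motions, so $\mathbb E_0L_iL_j=1$ for $i\ne j$.

The average of the $Q_i$ therefore has $\chi^2$ divergence at most $N'^{-1/2}$ from $P_0$. For large $N$, the average of the $P_i$ is within $0.1$ of $P_0$ in total variation. The two error probabilities of any test between them sum to at least $0.9$. ∎

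### Estimator for dense networks and proof of Theorem 3

The construction draws on four known ideas: polynomial extrapolation of short-time data [15], the signed area as a measure of circulation [16], exponentiated-gradient prediction [17], and products of residuals [18].

#### Velocity filters

Let $\Lambda=32q^2$. Subsample the data so that the block length $\tau=\Lambda^9h$ lies in $[c_0/(2q),c_0/q]$, where $c_0$ is a small constant. Then $h\asymp q^{-19}$. Within a block, measure time from its start, and condition on the initial state $x$.

For $a=1,\dots,9$, let $W_a=[\Lambda^{a-1}h,\Lambda^ah]$. There are weights $\lambda_I$ on the sampling intervals $I\subset W_a$ such that, for every polynomial $P$ of degree at most $2q$,
$$
\sum_I\frac{\lambda_I}{h}\int_IP(t)\,dt=P(0),\qquad \sum_I|\lambda_I|\le2.\tag{14}
$$
To see this, let $t_+=\Lambda^ah$. On $[0,t_+]$, Markov's polynomial inequality gives $\max|P'|\le8q^2\max|P|/t_+$. Some interval $I\subset W_a$ lies entirely within $2t_+/\Lambda$ of a maximizer of $|P|$. The mean of $P$ on that interval has modulus at least $\frac12\max|P|\ge\frac12|P(0)|$. Linear-programming duality now gives (14).

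Define the velocity estimates
$$
v_j^a=\sum_{I\subset W_a}\lambda_I\,\Delta_I\phi_j/h,
$$
where $\Delta_I$ denotes the increment over $I$. We write $\approx$ for equality up to $q^{O(1)}e^{-2q}$, which is $O(e^{-q})$.

**Lemma 2.** *For $\ell\ge2$, we have $\|v_j^a-F_j(x)\|_{L^\ell}\le C\sigma\sqrt{\ell/h}$. For $a_1<\dots<a_k$ and any indices $j_1,\dots,j_k$,*
$$
\mathbb E\big[v_{j_1}^{a_1}\cdots v_{j_k}^{a_k}\big]\approx(A_{j_1}\cdots A_{j_k}1)(x).\tag{15}
$$

*Proof.* Let $Q_t=\sum_{r\le q}(-t\mathcal L)^r/r!$. All functions below have degree $O(q)$, so (6) bounds $\mathcal L$ by $Cq^2$ on them. Since $q!\ge(q/e)^q$, a small $c_0$ ensures that, for $|t|\le\tau$,
$$
\|Q_tf\|\le e^q\|f\|,\qquad \|t^q\mathcal L^{q+1}f\|/q!\le Cq^2e^{-3q}\|f\|.\tag{16}
$$

Apply (16) with zero noise. By Taylor's theorem, $F_j(\psi(t))$ agrees, up to $\approx$, with a polynomial of degree $q$ whose value at $0$ is $F_j(x)$. The first claim follows from (14), (7) and $e^{-q}\le\sigma$.

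For the second claim, let $f$ have bounded degree and norm. We have $(\partial_t+\mathcal L)Q_tf=(-t)^q\mathcal L^{q+1}f/q!$. Hence $Q_tf(\phi(t))$ is a martingale up to a drift $\approx0$.

Write $W_a=[t_-,t_+]$, and let $\mathbb E_-$ denote conditioning at time $t_-$. For $I\subset W_a$, Itô's product rule gives
$$
\mathbb E_-\big[\Delta_I\phi_j\,Q_{t_+}f(\phi(t_+))\big]\approx\int_I\mathbb E_-\big[A_jQ_tf(\phi(t))\big]dt\approx\int_I(Q_{t_--t}A_jQ_tf)(\phi(t_-))\,dt .
$$
The second step is Taylor's formula for the semigroup, with remainder controlled by (16). The last integrand is a polynomial of degree at most $2q$ in $t$. By (14),
$$
\mathbb E_-\big[v_j^a\,Q_{t_+}f(\phi(t_+))\big]\approx(Q_{t_-}A_jf)(\phi(t_-)).
$$
Start with $f=1$ and apply this identity from the last window to the first. Across unused times, use the approximate martingale property. The errors are multiplied only by velocities with moments $q^{O(1)}$. Since $Q_0$ is the identity, (15) follows. ∎

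Put $H=q/\sqrt h$. Lemma 2 with $\ell=4q$ gives $\mathbb P(|v_j^a-F_j(x)|>\sigma H/2)\le e^{-4q}$. Several statistics below are clipped at levels that they exceed only on such events. By the Cauchy–Schwarz inequality, clipping changes their means by $\approx0$.

Set
$$
u=\log(CN^3/\delta),\qquad \eta=H^5\sqrt{u/n}+\sigma^{-6}e^{-q}.
$$
The hypotheses of Theorem 3 make $\eta/\sigma^2$ smaller than any prescribed constant times $\varepsilon$.

We use Azuma's inequality in the following form. A block average of statistics bounded by $B$ is within $CB\sqrt{u/n}$ of the average of their conditional means, with probability at least $1-2e^{-u}$. It is applied $O(N^3)$ times, so all the bounds below hold together with probability at least $1-\delta$.

#### Noise intensities

Apply the filter for $W_1$ to the signal $2-2\cos(\phi_i(t)-x_i)$. The result is bounded by $8/h$. By Dynkin's formula, (14) and (16), its mean is $\approx\sigma_i^2$.

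Let $\hat\sigma_i^2$ be its block average, projected onto $[\sigma^2/\kappa^2,\sigma^2]$. Then
$$
\hat\sigma_i^2/\sigma_i^2=1+O(\eta/\sigma^2).\tag{17}
$$

#### Three-body couplings

For $k\in\{1,2,3\}$, define
$$
S=\det\begin{pmatrix}1&1&1\\ v_l^4&v_l^5&v_l^6\\ v_i^4&v_i^5&v_i^6\end{pmatrix}\prod_{r=1}^k\big(v_{j_r}^{4-r}-v_{j_r}^{6+r}\big),
$$
clipped at $\pm2(\sigma H)^{k+2}$. Only differences between estimates of the same velocity enter $S$. This is why it is of order $\sigma^{k+2}$ in every dynamical state.

Expand the determinant along its first row and apply (15). Each of the three minors contributes the commutator $[A_l,A_i]$, with signs $+,-,+$. This commutator is multiplication by $\sigma_l^2\partial_lF_i-\sigma_i^2\partial_iF_l$. Each outer factor adds a commutator with $A_{j_r}$, and $[A_j,f]=\sigma_j^2\partial_jf$. Hence
$$
\mathbb ES\approx\Big(\prod_{r=1}^k\sigma_{j_r}^2\partial_{j_r}\Big)\big(\sigma_l^2\partial_lF_i-\sigma_i^2\partial_iF_l\big)(x).\tag{18}
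$$

Fix a triple and label it $\{1,2,3\}$. For $\{i,j,l\}=\{1,2,3\}$, write $g_i=g_{ijl}$, $\beta_i=\sigma^2b_{ijl}/\sigma_i^2$ and
$$
D_{il}=2(\beta_ig_i-\beta_lg_l).
$$
Take $j_1=j$, and let $j_2,j_3$ range over the triple. For all three pairs $i<l$, collect the numbers
$$
\sigma^2S\big/\big(\sigma_i^2\sigma_l^2\sigma_{j_1}^2\cdots\sigma_{j_k}^2\big)
$$
in a vector $Y$, multiplying those with $k=3$ by a further factor $\sigma$. Then $|Y|\le CH^5\sigma^{-2}$.

Since $\partial_j\partial_lF_i=2b_{ijl}g_i$, equation (18) gives
$$
\mathbb EY=X(x)\beta+O(\sigma^{-8}e^{-q}).
$$
Here $X(x)\beta$ lists the values $D_{il}$, their gradients, and $\sigma$ times their Hessians. The matrix $X$ has three columns and is known.

**Lemma 3.** *Let $\mathbf g_i=(g_i,\nabla g_i)$ and $\Gamma_i=\sigma+|\mathbf g_i|$. For every state and every $\beta\in\mathbb R^3$, we have $\Gamma_i|\beta_i|\le C|X\beta|$.*

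*Proof.* Put $\theta_a=3\phi_a-\phi_1-\phi_2-\phi_3$ and $n_a=\nabla\theta_a$, so that $g_i=\sin\theta_j+\sin\theta_l$. Up to scale, the only linear relation among the $n_a$ is $n_1+n_2+n_3=0$. The matrices $n_an_a^{\top}$ are linearly independent.

We first show that $\sigma|\beta|\le C|X\beta|$. Write $D_{12}=2\sum_ac_a\sin\theta_a$, where $(c_1,c_2,c_3)=(-\beta_2,\beta_1,\beta_1-\beta_2)$. Suppose that its gradient and Hessian vanish at some point. Then $c_a\cos\theta_a$ is independent of $a$, and $c_a\sin\theta_a=0$. Thus $|c_1|=|c_2|=|c_3|$. Since $c_3=c_1+c_2$, all three are zero.

The other pairs behave in the same way, so $X$ is injective everywhere when $\sigma=1$. By compactness, its least singular value is then bounded below. For general $\sigma$, at most a factor $\sigma$ is lost.

We next show that $|\mathbf g_i||\beta_i|\le C|X\beta|$. The $\mathbf g_i$ span the same space as the nonzero vectors $(\sin\theta_a,n_a\cos\theta_a)$. Since the $\theta_a$ sum to zero, some $\cos\theta_a$ is nonzero. The corresponding vector is parallel to neither of the others, so the span has dimension at least two.

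By compactness, every line through the origin is at distance at least $c$ from some $\mathbf g_l$. If $\mathbf g_i\neq0$, take the line through $\mathbf g_i$. As $|\mathbf g_l|\le C$, the sine of the angle between $\mathbf g_i$ and $\mathbf g_l$ is bounded below. Hence $|\beta_i\mathbf g_i-\beta_l\mathbf g_l|\ge c|\beta_i||\mathbf g_i|$, and the left side is at most $|X\beta|$. ∎

Let $X^+$ be the pseudoinverse of $X$. Since $|XX^+y|\le|y|$, Lemma 3 shows that $\Gamma_i$ times the $i$-th row of $X^+$ is bounded by $C$. This row is known at the start of the block. Azuma's inequality gives
$$
\big|\langle\Gamma_i(X^+Y)_i\rangle-\gamma_{ijl}\beta_i\big|\le C\eta/\sigma^2 .
$$

Let $\hat Y$ be $Y$ with the estimated noise intensities, and define
$$
\hat b_{ijl}=\frac{\hat\sigma_i^2}{\sigma^2\gamma_{ijl}}\big\langle\Gamma_i(X^+\hat Y)_i\big\rangle .
$$
By (17), this substitution multiplies each component of $Y$ by a factor $1+O(\eta/\sigma^2)$ common to all blocks. The weighted block average of each component is $O(1)$, again by Azuma's inequality. Therefore $\gamma_{ijl}|\hat b_{ijl}-b_{ijl}|\le C\eta/\sigma^2\le\varepsilon$.

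#### Pairwise couplings

The drift $F_i$ is a convex combination of the functions $\pm1$, $\pm\sin(\phi_j-\phi_i)$ and $\pm g_{ijl}/2$. There are at most $N^2$ of them, and we denote them by $\chi_e$.

In block $m$, predict $F_i$ by $f_{im}=\sum_e\mu_m(e)\chi_e(\phi(t_m))$. The probability vector $\mu_m$ is
$$
\mu_m(e)\propto\exp\Big(-\lambda\sum_{m'<m}r_{m'}\chi_e(\phi(t_{m'}))\Big),\qquad \lambda=H^{-1}\sqrt{u/n}.
$$
The residual $r_m$ is $f_{im}-v_i^1$ in block $m$, clipped at $\pm H$.

Put $e_{im}=f_{im}-F_i(\phi(t_m))$. The standard regret bound for exponential weights, with losses bounded by $H$, is
$$
\sum_mr_me_{im}\le\frac{\log N^2}{\lambda}+\frac{\lambda nH^2}2\le CH\sqrt{nu}.
$$
The conditional mean of $r_m$ is $\approx e_{im}$. Azuma's inequality therefore gives $\langle e_i^2\rangle\le C\eta$.

Let $U=(v_j^1-f_{jm})(v_i^2-f_{im})$, clipped at $\pm H^2$. By (15),
$$
\mathbb EU\approx\sigma_j^2\partial_jF_i(x)+e_{im}e_{jm},\qquad\text{where}\quad \langle|e_ie_j|\rangle\le C\eta .
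$$
Let $z=\operatorname{sign}\cos(\phi_j-\phi_i)$ at the start of the block. Azuma's inequality and (17) give
$$
\big|\langle zU\rangle/\hat\sigma_j^2-\langle z\,\partial_jF_i\rangle\big|\le C\eta/\sigma^2\le\varepsilon .
$$
Moreover, $\langle z\,\partial_jF_i\rangle=a_{ij}\gamma_{ij}+\sum_lb_{ijl}\langle z\,\partial_jg_{ijl}\rangle$.

Let $\tilde b_{ijl}$ equal $\hat b_{ijl}$ if $|\hat b_{ijl}|>\varepsilon/\gamma_{ijl}$, and zero otherwise. It vanishes whenever $b_{ijl}=0$, and its error is at most $2\varepsilon/\gamma_{ijl}$. Define
$$
\hat a_{ij}=\frac1{\gamma_{ij}}\Big(\frac{\langle zU\rangle}{\hat\sigma_j^2}-\sum_l\tilde b_{ijl}\langle z\,\partial_jg_{ijl}\rangle\Big).
$$
Since $\langle|\partial_jg_{ijl}|\rangle\le\gamma_{ijl}$, its error is at most $(1+2d_{ij})\varepsilon/\gamma_{ij}$.

It remains to bound $\gamma_{ij}$. The function $y\mapsto\min(|\cos y|,\sigma\sqrt\tau)$ is 1-Lipschitz. Under any Gaussian law with standard deviation comparable to $\sigma\sqrt\tau$, its mean is at least $c\sigma\sqrt\tau$. By (8), its conditional mean at the next block's value of $\phi_j-\phi_i$ is at least $(c-C\tau)\sigma\sqrt\tau$. Azuma's inequality gives $\gamma_{ij}\ge c'\sigma\sqrt\tau$, which exceeds $\sigma/q$ for large $q$.

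Each block requires $O(1)$ operations per triple and $O(N^2)$ operations for each of the $N$ predictions. This completes the proof of Theorem 3. ∎
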